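\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}
\usepackage[hmargin=3cm,vmargin=2.5cm]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\title{Thomas's conjecture for all structures interpretable in generic combinations of orders, trees and free amalgamation classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
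Thomas conjectured that a countable homogeneous structure in a finite relational language has only finitely many first-order reducts. We prove this finiteness for a class of structures that is closed under first-order interpretations. The class contains everything interpretable, with parameters, in a free superposition of finitely many dense linear orders, ordered binary trees and homogeneous structures with free amalgamation. There is no restriction on the arities or on the number of forbidden substructures.

The proof does not classify any reducts. It shows that canonical functions with a bounded number of constants already distinguish all closed supergroups of the automorphism group. The resulting bound on the number of reducts does not depend on the forbidden substructures.
\end{abstract}

Thomas \cite{tho91,tho96} conjectured that every countable homogeneous structure in a finite relational language has finitely many reducts up to interdefinability. Equivalently, its automorphism group lies in only finitely many closed subgroups of the symmetric group. Most of the evidence consists of explicit classifications. They cover the rational order with and without a constant \cite{cam76,jz08}, the random graph and the random hypergraphs \cite{tho91,tho96}, the random partial order \cite{ppp14}, the random ordered graph \cite{bpp15}, the random permutation \cite{lp15}, the binary branching $C$-relation \cite{bjp16} and the generic digraph \cite{aga16}. Agarwal and Kompatscher \cite{ak18} treated the continuum many Henson digraphs simultaneously, and their work is our starting point.

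There are also finiteness theorems for classes of structures. Bodirsky and Bodor \cite{bb21} and Bodor \cite{bod24,bod25} handle structures with slow orbit growth, all of which turn out to be interpretable in $(\Q,<)$. Simon \cite{sim22} handles the primitive NIP structures of rank one. These theorems rest on classifications of the structures concerned, and none of them allows the independence property. In the related problem of bounding chains of submodules of permutation modules, Yang, Boja\'nczyk and Klin \cite{ybk26} have recently dealt with free amalgamation in binary languages.

We prove a finiteness theorem that needs no classification and allows order-like, tree-like and random behaviour in one structure. We start from a distal Ramsey structure satisfying a triviality condition, add relations freely, and then pass to an arbitrary interpretation. Every structure obtained in this way has finitely many reducts (Theorem~\ref{main}). This gives the finiteness statement in each of the explicit classifications above, other than that of the partial order, and for the classes of \cite{bb21,bod24,bod25}. It also applies, for instance, to every structure interpretable in the random graph, in a Henson digraph, in the random permutation, or in a tree whose leaves carry a second tree and a random hypergraph.

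Our tool is the method of canonical functions of Bodirsky, Pinsker and Tsankov \cite{bp11,bpt13}. Any two closed supergroups are distinguished by a function that is canonical over finitely many constants, and for a given number of constants there are only finitely many such functions, up to behaviour. The method itself gives no bound on the number of constants, and we supply one. A function that really needs many constants violates some orbit, yet respects all orbits once the neighbourhood of any one constant is removed. By composing conjugates of such a function we produce more orbits on tuples than a finite relational language permits.

Section 1 introduces the structures and recalls what we need about reducts and canonical functions. Section 2 contains the main result. We state it in 2.1, study indiscernible sequences in 2.2, analyse canonical functions in 2.3 and finish the proof in 2.4. Section 3 lists applications and explains what the theorem leaves out.

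\section{Preliminaries}

\subsection{Notational Conventions}
We write $[n]$ for $\{1,\ldots,n\}$, use the same letter for a structure and its domain, and often write $AB$ for $A\cup B$. Tuples may have repeated entries, and functions act on them entrywise. A structure is \emph{finitely homogeneous} if it is countably infinite and homogeneous in a finite relational language. It has \emph{no algebraicity} if the pointwise stabiliser of a finite set never has a finite orbit outside that set; this is equivalent to strong amalgamation for its age. The \emph{free superposition} $M*M'$ of two such structures without algebraicity is the Fra\"iss\'e limit of the class of finite structures, in the disjoint union of the languages, whose two reducts embed in $M$ and $M'$. See \cite{hod97} for background.

Following \cite{kpt05}, we call $M$ \emph{Ramsey} if every continuous action of $\Aut(M)$ on a non-empty compact Hausdorff space has a fixed point. In particular $\Aut(M)$ then preserves a linear order on $M$.

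\begin{fact}\label{ramsey}
\begin{enumerate}[(i)]
\item If $M$ is Ramsey and $C\subset M$ is finite, then the pointwise stabiliser $\Aut(M/C)$ has the same fixed point property \cite{bpt13}.
\item $(\Q,<)$ is Ramsey, and so is $F*(\Q,<)$ for every finitely homogeneous $F$ with free amalgamation \cite{nr83}.
\item The free superposition of two finitely homogeneous Ramsey structures without algebraicity is Ramsey \cite{bod14}.
\item Let $\mathbb T$ be the Fra\"iss\'e limit of the leaf sets of finite binary trees, with the ternary branching relation and the left-to-right order. Then $\mathbb T$ is Ramsey and has no algebraicity (see \cite{bod15}).
\end{enumerate}
\end{fact}

\subsection{Base Structures and Free Expansions}
Let $M_0$ be finitely homogeneous, and write $\tp_0$ for types in its language. For finite sets or tuples $A,A',B$ we write
\[ A\perp_B A' \]
if $\tp_0(A/B)$ has only one extension to a type over $BA'$. This is weak orthogonality. It is symmetric in $A$ and $A'$, it passes to subsets of $A$ and $A'$, and
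\begin{equation}\label{trans}
A\perp_B A'A'' \quad\Longleftrightarrow\quad A\perp_B A' \ \text{ and }\ A\perp_{BA'}A''.
\end{equation}
We use these rules freely.

\begin{Def}\label{base}
A \emph{base structure} is a finitely homogeneous Ramsey structure $M_0$ without algebraicity that satisfies the following.
\begin{itemize}
\item[(D)] There is $d\geq1$ such that for every element $x$ and finite set $A$, some $B\subseteq A$ with $|B|\leq d$ satisfies $x\perp_B A$.
\item[(T)] For all finite sets $Y,A,B$, if $y\perp_B A$ for each $y\in Y$, then $Y\perp_B A$.
\end{itemize}
\end{Def}

For finitely homogeneous structures, (D) is equivalent to distality by the theorem of Chernikov and Simon on strong honest definitions \cite{cs15}. Condition (T) says that weak orthogonality is trivial.

\begin{Def}\label{free}
Let $M$ be a finitely homogeneous expansion of $M_0$, and call the added relations \emph{new}. Then $M$ is a \emph{free expansion} of $M_0$ if a finite structure $U=U_1\cup U_2$ embeds in $M$ whenever
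\begin{itemize}
\item the substructures $U_1$ and $U_2$ embed in $M$,
\item the reduct of $U$ to the language of $M_0$ embeds in $M_0$, and
\item every tuple of $U$ in a new relation lies inside $U_1$ or inside $U_2$.
\end{itemize}
\end{Def}

Thus the new relations amalgamate freely, however we amalgamate the old ones. We allow $M=M_0$.

\begin{lem}\label{examples}
\begin{enumerate}[(i)]
\item Every homogeneous structure in a binary language satisfies (T). In particular $(\Q,<)$ is a base structure.
\item $\mathbb T$ is a base structure.
\item A free superposition of two base structures is a base structure.
\item If $M_0$ is a base structure and $F$ is finitely homogeneous with free amalgamation, then $M_0*(\Q,<)*F$ is a Ramsey free expansion of the base structure $M_0*(\Q,<)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) In a binary language, the type of $Y$ over $AB$ is determined by the type of $Y$ and the types of its elements over $AB$. For $(\Q,<)$, condition (D) holds with $d=2$.

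(ii) A non-empty finite set $B$ spans a binary tree, to which we add an edge below the root. The type over $B$ of a leaf $y\notin B$ says which edge $y$ branches off, and on which side. We have $y\perp_B A$ exactly when no element of $A\setminus B$ branches off the same edge. If this holds for all $y\in Y\setminus B$, then the trees spanned by $YB$ and $AB$ determine the tree spanned by $YAB$. Since $y\perp_\emptyset A$ only for empty $A$, (T) follows. An edge of the tree spanned by $A$ is already an edge of the tree spanned by at most three elements of $A$, so (D) holds with $d=3$.

(iii) The superposition is Ramsey by Fact~\ref{ramsey}, and it has no algebraicity. If $A\perp_BA'$ in both factors, then the same holds in the superposition. This gives (D). It also gives (T), once we know that $y\perp_BA$ in the superposition implies $y\perp_BA$ in each factor.

We may assume $y\notin B$, and then $y\notin A$ as there is no algebraicity. Suppose that in the first factor the type of $y$ over $B$ has a second extension $p$ to $AB$. We can choose $p$ not realised in $AB$. Indeed, if some $a\in A$ has the same type over $B$ as $y$, then this type has realisations outside $AB$ on both sides of $a$ in an invariant linear order. Now combine $p$ with the type of $y$ over $AB$ in the second factor. The result is realised in the superposition, contradicting $y\perp_BA$.

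(iv) This follows from (i), (iii), Fact~\ref{ramsey} and the definitions.
\end{proof}

\subsection{Reducts}
A \emph{reduct} of $N$ is a structure on the same domain whose relations are $\emptyset$-definable in $N$, and interdefinable reducts are identified. If $N$ is $\aleph_0$-categorical, its reducts correspond bijectively to the closed groups $G$ with $\Aut(N)\leq G\leq\Sym(N)$.

An \emph{$m$-dimensional interpretation} of $N$ in $M$ identifies $N$ with the quotient of a $\emptyset$-definable subset of $M^m$ by a $\emptyset$-definable equivalence relation, in such a way that the relations of $N$ are $\emptyset$-definable in $M$. Then $\Aut(M)$ acts on $N$ by automorphisms. If $M$ is $\aleph_0$-categorical, then $N$ is finite or $\aleph_0$-categorical. An interpretation \emph{with parameters} may also use finitely many elements of $M$.

\subsection{Canonical Functions}\label{canonical}
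Let $M$ be finitely homogeneous and Ramsey, with relations of arity at most $k$, where $k\geq2$. Let $X=M^m$, and let $H=\Aut(M)$ act on $X$. The type $\tp(\bar x)$ of a tuple from $X$ is the type in $M$ of the tuple of all its coordinates. It is determined by the types of the subtuples of $\bar x$ of length at most $k$. Hence
\begin{equation}\label{count}
\text{the number of types of $n$-tuples from $X$ is } 2^{O(n^k)}.
\end{equation}

\begin{Def}
Let $f:X\to X$ be injective.
\begin{enumerate}[(i)]
\item For finite $C\subset M$, the function $f$ is \emph{canonical over $C$} if $\tp(f(\bar x))$ depends only on $\tp(\bar x/C)$. Its \emph{behaviour} consists of the type of an enumeration of $C$ and the map $\tp(\bar x/C)\mapsto\tp(f(\bar x))$.
\item For $H\leq G\leq\Sym(X)$, write $\bar x\sim_G\bar y$ if the two tuples lie in the same orbit of $G$. We call $f$ \emph{$G$-good on} $V\subseteq X$ if $f(\bar x)\sim_G\bar x$ for all tuples $\bar x$ from $V$, and \emph{$G$-good} if this holds for $V=X$.
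\end{enumerate}
\end{Def}

A behaviour is determined by its values on $k$-tuples. So for each $\ell$ there are finitely many behaviours with $|C|\leq\ell$, and their number is bounded in terms of $\ell$, $m$ and the language. Whether a canonical function is $G$-good depends only on its behaviour.

The next fact is the canonisation theorem \cite{bpt13,bp21}, applied to the actions of $\Aut(M/C)$ and $H$ on $X$.

\begin{fact}\label{blackbox}
For every $g\in\Sym(X)$ and finite $C\subset M$ there is a function $f$, canonical over $C$, which on each finite subset of $X$ agrees with $hgh'$ for some $h\in H$ and $h'\in\Aut(M/C)$.
\end{fact}

\section{Finiteness of the Number of Reducts}
Throughout this section, $M_0$ is a base structure with constant $d$, and $M$ is a Ramsey free expansion of $M_0$. We keep $k$, $m$, $X$ and $H$ as in Section~\ref{canonical}. The symbols $\tp_0$ and $\perp$ always refer to $M_0$.

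\subsection{Statement of Main Result}

\begin{thm}\label{main}
Let $M$ be a Ramsey free expansion of a base structure $M_0$. Then every structure interpretable in $M$ with parameters has only finitely many reducts. For $m$-dimensional interpretations without parameters, the number of reducts is bounded in terms of $M_0$, $m$ and the language of $M$.
\end{thm}

We deduce this from a bound on the number of constants.

\begin{thm}\label{bounded}
There is $\ell$, depending only on $M_0$, $k$ and $m$, with the following property. Let $G_1,G_2\leq\Sym(X)$ be closed groups containing $H$, with $G_2\not\leq G_1$. Then some function that is canonical over at most $\ell$ constants is $G_2$-good but not $G_1$-good.
\end{thm}

\subsection{Understanding the Base Structure}
We work in a sufficiently saturated and strongly homogeneous elementary extension $\U$ of $M$. Conditions (D) and (T) concern types of finite tuples, so they hold in $\U$. Automorphisms of $\U$ preserve the whole language of $M$, whereas \emph{indiscernibility always refers to the language of $M_0$}.

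\begin{Def}
A \emph{line} is an indiscernible sequence $L=(\beta(u))_{u\in\Q}$ of finite tuples. The entries of these tuples are the \emph{elements} of $L$. An element $y\in\U$ \emph{cuts} $L$ if $L$ is not indiscernible over $y$. A family of lines is \emph{independent} if no element of one of them cuts another.
\end{Def}

Part (i) of the next lemma is the property known as indiscernible triviality \cite{bl21}.

\begin{lem}\label{cuts}
\begin{enumerate}[(i)]
\item If no element of $Y$ cuts the line $L$, then $L$ is indiscernible over $Y$.
\item An element cuts at most $d$ members of an independent family of lines.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We may assume that $Y$ is finite. For finite $S\subset\Q$, let $\beta(S)$ list the $\beta(u)$, $u\in S$, in increasing order. Take $S_1,S_2\subset\Q$ of the same finite size and put $W=S_1\cup S_2$. Let $\Phi$ consist of $d$ indices below $W$ and $d$ indices above $W$. We claim that $y\perp_{\beta(\Phi)}\beta(W)$ for each $y\in Y$.

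Take $S\subset\Q$ of size $(d+1)|\Phi\cup W|+d$. By (D) there is $S_0\subseteq S$ of size at most $d$ with $y\perp_{\beta(S_0)}\beta(S)$. One of the gaps that $S_0$ leaves in $S$ has at least $|\Phi\cup W|$ elements. So there is an increasing map $\Phi\cup W\to S$ that sends a subset $\Phi_0$ of $\Phi$ onto $S_0$ and all other indices into this gap. As $L$ is indiscernible over $y$, we obtain $y\perp_{\beta(\Phi_0)}\beta(\Phi\cup W)$, and the claim follows.

By (T) and symmetry, $\beta(W)\perp_{\beta(\Phi)}Y$. The tuples $\beta(S_1)$ and $\beta(S_2)$ have the same type over $\beta(\Phi)$, so they have the same type over $Y$.

(ii) Suppose $y$ cuts $d+1$ of the lines. In each choose two increasing subsequences of the same finite length with different types over $y$. Let $A$ be the set of all their entries, and take $B\subseteq A$ with $|B|\leq d$ and $y\perp_BA$. For one of the $d+1$ lines, $B$ is covered by the other $d$. By (i), the two subsequences chosen in that line have the same type over $B$. Since $A\perp_By$, they have the same type over $y$, a contradiction.
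\end{proof}

A large set of constants gives rise to many independent lines, each of which controls one constant.

\begin{lem}\label{lines}
For every $t$ there is $\ell$, depending only on $M_0$ and $t$, such that the following holds for all finite $C\subset M$ with $|C|>\ell$. There are $c_1,\ldots,c_t\in C$ and independent lines $L_1,\ldots,L_t$ such that
\[ Y\perp_{C\setminus\{c_i\}}c_i \quad\text{whenever $Y$ is finite and no element of $Y$ cuts $L_i$.} \]
\end{lem}

\begin{proof}
For $c\in C$ choose a $d$-tuple $b_c$ from $C\setminus\{c\}$ with $c\perp_{b_c}C\setminus\{c\}$. A digraph of out-degree at most $d$ is $(2d+1)$-colourable. So there is $C'\subseteq C$ of size at least $|C|/(2d+1)$ such that no element of $C'$ occurs in any $b_c$ with $c\in C'$.

Types in $M_0$ are determined by subtuples of bounded length. By Ramsey's theorem, if $\ell$ is large then the tuples $(b_c,c)$, $c\in C'$, include an indiscernible sequence of any prescribed finite length. There are only finitely many possibilities for the common type of its increasing subsequences of that bounded length. Hence, by compactness, every sufficiently long such sequence extends to one indexed by $\Q$. We thus find $c_1,\ldots,c_t\in C'$ and an indiscernible sequence $\beta(u)=(b(u),c(u))$, $u\in\Q$, with $\beta(i)=(b_{c_i},c_i)$ for $i\in[t]$. For $u\neq v$, the element $c(u)$ occurs neither in $b(u)$ nor in $\beta(v)$, and $c(u)\perp_{b(u)}\beta(v)$.

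We claim that for each $y\in\U$, the relation $c(u)\perp_{b(u)}y$ fails for at most $d$ indices $u$. Given $d+1$ indices, let $A$ be the set of entries of the corresponding tuples $\beta(u)$, and choose $B\subseteq A$ for $y$ as in (D). For one of these indices $c(u)\notin B$. Put $A'=A\setminus\{c(u)\}$. Then $c(u)\perp_{A'}y$ because $B\subseteq A'$, and $c(u)\perp_{b(u)}A'$ by (T). By \eqref{trans}, $c(u)\perp_{b(u)}y$, proving the claim.

Let $L_i=(\beta(u):|u-i|<1/2)$, reindexed by $\Q$. These lines are independent. If $y$ does not cut $L_i$, then the truth of $c(u)\perp_{b(u)}y$ is constant along $L_i$, so $c_i\perp_{b(i)}y$ by the claim. If this holds for all $y\in Y$, then (T) gives $c_i\perp_{b(i)}Y\cup(C\setminus\{c_i\})$. The lemma follows from \eqref{trans}.
\end{proof}

Next we move a finite set along $t$ independent lines, so that each of its elements moves only in the directions in which it cuts.

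\begin{lem}\label{grid}
Let $L_1,\ldots,L_t$ be independent lines and let $D\subset\U$ be finite. Put $J(y)=\{i: y\text{ cuts }L_i\}$. There are an independent family of lines $L_{i,a}$ $(i\in[t],\ a\in\Q)$ and automorphisms $h_s$ $(s\in\Q^t)$ of $\U$, with $h_0=\mathrm{id}$, such that:
\begin{enumerate}[(i)]
\item $h_s(L_i)=L_{i,s_i}$;
\item for $y\in D$, the element $h_s(y)$ depends only on the $s_i$ with $i\in J(y)$;
\item for every $\pi\in\Aut(\Q,<)^t$ there is an automorphism $g_\pi$ of $\U$ with $g_\pi(L_{i,a})=L_{i,\pi_i(a)}$ and $g_\pi h_s(y)=h_{\pi(s)}(y)$ for all $i,a,s$ and all $y\in D$;
\item for $y\in D$, the element $h_s(y)$ cuts $L_{i,a}$ if and only if $i\in J(y)$ and $a=s_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y$ consist of $D$ and the elements of the lines. By induction on $i$ we construct embeddings $\iota_s:Y\to\U$, $s\in\Q^i$, in the language of $M$, such that $\iota_s(y)$ depends only on the $s_j$ with $j\in J(y)$. For $i=0$ take the inclusion.

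Given the $\iota_s$ for $s\in\Q^{i-1}$, let $\Gamma$ be the union of their images. An element $y$ of $L_i$ has $J(y)\subseteq\{i\}$, so all the $\iota_s$ agree on $L_i$, and we identify $L_i$ with its image. Let $\Gamma_0$ be the set of elements of $\Gamma$ that do not cut $L_i$. These are exactly the $\iota_s(y)$ with $i\notin J(y)$. By Lemma~\ref{cuts}(i), $L_i$ is indiscernible over $\Gamma_0$. Stretch it to a sequence indexed by $\Q\times\Q$, ordered lexicographically, that is indiscernible over $\Gamma_0$, and let $L_{i,a}$ be the block indexed by $\{a\}\times\Q$. An element lying in two blocks occurs in every term of the sequence, and so lies in $\Gamma_0$.

As $M_0$ has no algebraicity, there are $M_0$-embeddings $\sigma_a$ of $\Gamma$, for $a\in\Q$, that fix $\Gamma_0$ pointwise, send $L_i$ to $L_{i,a}$, and whose images pairwise meet only in $\Gamma_0$. Redefine the new relations on the union of the images by transporting those of $\Gamma$ along each $\sigma_a$ and adding no others. By Definition~\ref{free}, every finite part of this countable structure embeds in $M$. So we may regard it as a substructure of $\U$. Put $\iota_{(s,a)}=\sigma_a\iota_s$.

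After $t$ steps, the lines $L_{i,a}$ are independent. Indeed, $L_{i,a}$ and $L_{i,a'}$ are blocks of one indiscernible sequence, while for $i\neq i'$ the pair $L_{i,a},L_{i',a'}$ is the image of $L_i,L_{i'}$ under some $\iota_s$.

By the product Ramsey theorem and compactness, we may also assume that the type of the whole family $(\iota_s)$ is invariant under $\Aut(\Q,<)^t$. This extraction preserves the properties established so far. Apply an automorphism so that $\iota_0$ is the inclusion, and extend each $\iota_s$ to an automorphism $h_s$, with $h_0=\mathrm{id}$. This gives (i)--(iii).

For $a=s_i$, statement (iv) follows from (i). If $h_s(y)$ cut some $L_{i,a}$ with $a\neq s_i$, then by (iii) it would cut infinitely many of the lines, contrary to Lemma~\ref{cuts}(ii).
\end{proof}

\subsection{Analysis of Canonical Functions}
We first show that a minimal function separating two groups becomes good away from any one of its constants. We then show that this cannot happen for many constants at once.

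\subsubsection{Functions with as few constants as possible}
In \cite{ak18} a central role is played by orbits that have no edges to the constants. To detach constants in the same spirit, but one at a time, we distinguish two kinds of constants.

\begin{Def}
Let $A,B\subset M$ be finite and disjoint. An injection $f:X\to X$ is \emph{$(A,B)$-canonical} if $\tp(f(\bar x))$ depends only on $\tp(\bar x/A)$ and $\tp_0(\bar x/AB)$.
\end{Def}

Such a function is canonical over $AB$, and a function canonical over $C$ is $(C,\emptyset)$-canonical.

\begin{lem}\label{minimal}
Let $G_1,G_2\leq\Sym(X)$ be closed groups containing $H$, with $G_2\not\leq G_1$. There are a finite $C\subset M$ and a function $f$, canonical over $C$, that is $G_2$-good but not $G_1$-good, such that for every $c\in C$ and every tuple $\bar x$ from $X$,
\[ \bar x\perp_{C\setminus\{c\}}c \quad\Longrightarrow\quad f(\bar x)\sim_{G_1}\bar x. \]
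\end{lem}

\begin{proof}
Take $g\in G_2\setminus G_1$. As $G_1$ is closed, $g$ moves some tuple out of its $G_1$-orbit. Applying Fact~\ref{blackbox} to the set of coordinates of that tuple gives a canonical function that is $G_2$-good but not $G_1$-good. Among all $(A,B)$-canonical functions with these two properties, choose $f$ with $(|A|,|B|)$ lexicographically least. Put $C=A\cup B$, and fix $c\in C$.

Let $U\subset M$ be finite with $C\setminus\{c\}\subseteq U$ and $c\notin U$. We construct an embedding $e:M\to M\setminus\{c\}$, fixing $U$ pointwise, such that
\begin{enumerate}[(a)]
\item $\tp_0(e(\bar z)/Uc)$ depends only on $\tp_0(\bar z/U)$;
\item every tuple from $e(M)\cup\{c\}$ that contains $c$ and lies in a new relation is contained in $Uc$.
\end{enumerate}
By Fact~\ref{ramsey}(i), the type $\tp_0(c/U)$ extends to a type $p$ over $M_0$ that is invariant under $\Aut(M_0/U)$. As there is no algebraicity, $p$ is not realised in $M_0$. Adjoin to $M$ a point $c^*$ realising $p$. Give it the new relations that $c$ has within $Uc$, and no others. By Definition~\ref{free} the resulting structure embeds in $M$, and by homogeneity we can choose the embedding to fix $U$ and send $c^*$ to $c$. Let $e$ be its restriction to $M$.

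We let $e$ act on $X$ coordinatewise. It preserves types, so $fe$ is $G_2$-good. Now let $\bar x\perp_{C\setminus\{c\}}c$.

\textbf{Case 1: $c\in B$.} Take $U=C\setminus\{c\}$. By (a), $fe$ is $(A,B\setminus\{c\})$-canonical, so it is $G_1$-good by minimality. The tuples $\bar x$ and $e(\bar x)$ have the same type over $U$, which contains $A$. As $\bar x\perp_Uc$, they also have the same $M_0$-type over $C$. Hence $f(\bar x)$ and $fe(\bar x)$ have the same type, and $f(\bar x)\sim_{G_1}\bar x$.

\textbf{Case 2: $c\in A$.} Since there is no algebraicity, $c$ is not a coordinate of $\bar x$. Let $U$ consist of $C\setminus\{c\}$ and the coordinates of $\bar x$, and put $A'=A\setminus\{c\}$. By (b), the new relations involving $c$ that hold in $e(\bar z)A$ are determined by the equalities between the coordinates of $\bar z$ and the elements of $U$. Together with (a), this shows that $fe$ is $(A',U\setminus A')$-canonical. By minimality it is $G_1$-good, so $f(\bar x)=fe(\bar x)\sim_{G_1}\bar x$.
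\end{proof}

\subsubsection{Functions that are good away from each of many lines}
Fix $G$ with $H\leq G\leq\Sym(X)$ and put $\X=\U^m$. The relation $\sim_G$ depends only on the types of the two tuples, so it extends to tuples from $\X$, and so does the notion of goodness. We drop $G$ from the notation. Automorphisms of $\U$ are good. By saturation, $\sim$ has the \emph{extension property}: if $\bar x\sim\bar y$ and $x\in\X$, then $(\bar x,x)\sim(\bar y,y)$ for some $y\in\X$. A point of $\X$ \emph{cuts} a line if one of its coordinates does.

The following proposition is the core of the paper. Its last step is the counting argument that shows structures of arity $k$ to be $k$-dependent (see \cite{cpt19}).

\begin{prop}\label{corner}
There is $t$, depending only on $d$, $m$ and $k$, with the following property. Let $L_1,\ldots,L_t$ be independent lines and let $f:\X\to\X$ be injective. If for each $i$ the function $f$ is good on the set of points that do not cut $L_i$, then $f$ is good.
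\end{prop}

\begin{proof}
Put
\[ r=dm,\qquad j^*=rk+1,\qquad q=j^*(r+1)+1. \]
By the Erd\H{o}s--Rado sunflower lemma, we can choose $t$ so that every family of sets of size at most $r$ that covers $[t]$ contains $q$ distinct sets whose pairwise intersections are all equal. Suppose that $f$ satisfies the hypothesis but is not good.

\medskip\noindent\textbf{Step 1: critical points.}
For $x\in\X$ let $J(x)=\{i: x\text{ cuts }L_i\}$. By Lemma~\ref{cuts}(ii), $|J(x)|\leq r$. For a family $\cJ$ of subsets of $[t]$, put $\X_{\cJ}=\{x:J(x)\in\cJ\}$. Among the downward closed families of sets of size at most $r$, choose a minimal $\cJ$ such that $f$ is not good on $\X_{\cJ}$. By hypothesis $\cJ$ covers $[t]$.

Let $\cZ$ be the family of non-maximal members of $\cJ$. It is downward closed, so $f$ is good on $\X_{\cZ}$. Choose a minimal finite $E\subseteq\X_{\cJ}\setminus\X_{\cZ}$ such that $f$ is not good on $\X_{\cZ}\cup E$, and a tuple $\bar w$ from $\X_{\cZ}\cup E$ with $f(\bar w)\not\sim\bar w$. Then every $e\in E$ is an entry of $\bar w$, and
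\begin{equation}\label{critical}
f\text{ is good on }(\X_{\cZ}\cup E)\setminus\{e\}\quad\text{for each }e\in E.
\end{equation}
By minimality of $\cJ$, each of its maximal members equals $J(e)$ for some $e\in E$. So there are $e_1,\ldots,e_q\in E$ such that the sets $J(e_l)$ are distinct and any two of them intersect in the same set $K$. These sets are maximal in $\cJ$. Hence the sets $J(e_l)\setminus K$ are non-empty and pairwise disjoint, and $K\in\cZ$.

\medskip\noindent\textbf{Step 2: a grid of copies of $\bar w$.}
Apply Lemma~\ref{grid} to the coordinates of $\bar w$, and put $\bar w_s=h_s(\bar w)$. The entries of the tuples $\bar w_s$ are the \emph{grid points}. We call the elements of $[t]$ \emph{directions} and those of $[t]\times\Q$ \emph{positions}. For $x\in\X$ and $s\in\Q^t$ put
\[ \tr(x)=\{(i,a):x\text{ cuts }L_{i,a}\},\qquad J_s(x)=\{i:(i,s_i)\in\tr(x)\}. \]
Then $|\tr(x)|\leq r$ and $J_0=J$. The automorphism $g_\pi$ sends $\bar w_s$ to $\bar w_{\pi(s)}$ and satisfies $\tr(g_\pi x)=\pi(\tr(x))$.

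For an entry $v$ of $\bar w$, the point $h_s(v)$ depends only on the $s_i$ with $i\in J(v)$, and
\begin{equation}\label{trace}
\tr(h_sv)=\{(i,s_i):i\in J(v)\}.
\end{equation}
So either $h_s(v)=v$, or $J(h_sv)$ is a proper subset of $J(v)$. Thus \emph{every grid point lies in $\X_{\cZ}\cup E$}.

A \emph{frame} of length $j$ is a sequence $I_1,\ldots,I_j$ of pairwise disjoint non-empty subsets of $[t]\setminus K$. The directions in none of them are \emph{frozen}. Given a frame and $a\in\Q^j$, define $s(a)\in\Q^t$ by $s(a)_i=a_\nu$ for $i\in I_\nu$, and $s(a)_i=0$ for frozen $i$. A \emph{box} is a product $\Omega=\Omega_1\times\cdots\times\Omega_j$ of non-empty finite subsets of $\Q$; for $j=0$ it is a single point. A point $x\in\X$ is \emph{$\Omega$-admissible} if it is a grid point, or if $J_{s(a)}(x)\in\cZ$ for all $a\in\Omega$. An \emph{$\Omega$-set} is a finite set of $\Omega$-admissible points that contains the entries of $\bar w_{s(a)}$ for all $a\in\Omega$.

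We prove the following statement by induction on $j\leq j^*$.

\begin{itemize}
\item[$(S_j)$] There are a frame of length $j$ and a set $R\subseteq[q]$ with $|R|\geq q-j(r+1)$, such that the directions in $J(e_l)$ are frozen for all $l\in R$, and such that the following holds. For every box $\Omega$, every $\Sigma\subseteq\Omega$ and every $\Omega$-set $V$, there is an injection $F:V\to\X$ satisfying
\begin{enumerate}[(1)]
\item for $a\in\Omega$, we have $F(\bar w_{s(a)})\not\sim\bar w$ if and only if $a\in\Sigma$;
\item $F$ is good on $V\setminus\{e_l\}$ for each $l\in R$.
\end{enumerate}
\end{itemize}

For $j=0$ take $R=[q]$. Every $\Omega$-set lies in $\X_{\cZ}\cup E$. So the identity works for $\Sigma=\emptyset$, and by \eqref{critical} the function $f$ works for $\Sigma=\Omega$.

Now assume $(S_j)$ with $j<j^*$. Fix $p\in R$ and write $e=e_p$. As the directions in $J(e)$ are frozen, $e$ is an entry of every $\bar w_{s(a)}$.

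\medskip\noindent\textbf{Step 3: moving a single point.}

\smallskip\noindent\textbf{Claim.} There is a set $\Lambda\supseteq J(e)$ of frozen directions, with $|\Lambda\setminus J(e)|\leq r$, such that for all $\Omega,\Sigma,V$ as in $(S_j)$ and every finite set $\Pi$ of positions, $F$ can be chosen to fix $V\setminus\{e\}$ pointwise and to satisfy
\[ \tr(F(e))\cap\Pi\subseteq\Lambda\times\{0\}. \]

Take any $F$ given by $(S_j)$. It is good on $V\setminus\{e\}$. By the extension property there is $y$ such that the map $F'$ which fixes $V\setminus\{e\}$ and sends $e$ to $y$ satisfies $F'(\bar v)\sim F(\bar v)$ for all tuples $\bar v$ from $V$. Then $F'$ is injective and also satisfies (1) and (2). It remains to control $\tr(y)$. If $j=0$ and $\Sigma=\emptyset$ we take $y=e$, so we exclude this case from now on.

For each $n$ choose a box $\Omega^n$ and $\Sigma^n\subseteq\Omega^n$ as follows. If $j=0$, let $\Sigma^n=\Omega^n$. If $j\geq1$, require that every pair $(\Omega,\Sigma)$ with sides of size at most $n$ has $r+1$ order-isomorphic copies in $(\Omega^n,\Sigma^n)$, on sub-boxes whose $\nu$-th sides are pairwise disjoint for each $\nu$.

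For each $\Omega^n$-set $W$ choose a point $y_W$, as above, for the data $\Omega^n,\Sigma^n,W$. The $\Omega^n$-sets are directed by inclusion. The sets of at most $r$ positions form a compact space in the product topology, so the net $(\tr(y_W))_W$ has a cluster point $\Theta^n$. Let $\Lambda^n$ be the set of frozen $i$ with $(i,0)\in\Theta^n$. Some set $\Lambda'$ equals $\Lambda^n$ for infinitely many $n$. Put $\Lambda=\Lambda'\cup J(e)$.

Given $\Omega,\Sigma,V,\Pi$, take a large $n$ with $\Lambda^n=\Lambda'$. Since $|\Theta^n|\leq r$, there is a copy of $(\Omega,\Sigma)$ on a sub-box $\Omega'\subseteq\Omega^n$ such that $\Theta^n$ is disjoint from $I_\nu\times\Omega'_\nu$ for all $\nu$. Choose $\pi\in\Aut(\Q,<)^t$ such that:
\begin{enumerate}[(a)]
\item for frozen $i$, $\pi_i(0)=0$;
\item for $i\in I_\nu$, $\pi_i$ is a map $\rho_\nu$, depending only on $\nu$, with $\rho_\nu(\Omega'_\nu)=\Omega_\nu$;
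\item no $\tr(x)$ with $x\in V$ meets $I_\nu\times\rho_\nu(\Omega^n_\nu\setminus\Omega'_\nu)$, for any $\nu$;
\item $\pi(\Theta^n)\cap\Pi\subseteq\Lambda\times\{0\}$.
\end{enumerate}
This is possible because (c) and (d) only ask that finitely many points, whose images are not prescribed by (a) and (b), be sent outside a finite set.

The points of $g_\pi^{-1}(V)$ are $\Omega^n$-admissible. This is clear for grid points. Let $x\in V$ be any other point and let $a\in\Omega^n$. Choose $a'\in\Omega$ with $a'_\nu=\rho_\nu(a_\nu)$ whenever $a_\nu\in\Omega'_\nu$. By (c),
\[ J_{s(a)}(g_\pi^{-1}x)=J_{\pi(s(a))}(x)\subseteq J_{s(a')}(x)\in\cZ. \]

So there is an $\Omega^n$-set $W\supseteq g_\pi^{-1}(V)$, and we can choose it so that $\tr(y_W)$ agrees with $\Theta^n$ on $\pi^{-1}(\Pi)$. By (a), $g_\pi$ fixes $e_l$ for all $l\in R$. Conjugate by $g_\pi$ the map on $W$ that moves only $e$, to $y_W$, and restrict the result to $V$. This map satisfies (1) and (2) for $\Omega$ and $\Sigma$, and by (d) it satisfies the condition on $\tr(F(e))$. The claim is proved.

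\medskip\noindent\textbf{Step 4: adding a dimension.}
Extend the frame by $I_{j+1}=\Lambda\setminus K$, which contains the non-empty set $J(e)\setminus K$. Let
\[ R'=\{l\in R:J(e_l)\cap I_{j+1}=\emptyset\}. \]
The sets $J(e_l)\setminus K$ are disjoint, so $R'$ omits $p$ and at most $r$ other members of $R$. We show that the new frame and $R'$ witness $(S_{j+1})$.

Let $\Omega\times\Omega_{j+1}$ be a box, $\Sigma$ a subset of it, and $V$ an $(\Omega\times\Omega_{j+1})$-set. Let $\Pi$ be the set of all positions $(i,s(a,b)_i)$ with $i\in[t]$ and $(a,b)\in\Omega\times\Omega_{j+1}$. For $b\in\Omega_{j+1}$, let $\tau_b\in\Aut(\Q,<)^t$ translate by $b$ in the directions of $I_{j+1}$ and act trivially in the others. The automorphism $g_{\tau_b}$ carries $\Omega$-sets for the old frame to $(\Omega\times\{b\})$-sets for the new one, and it fixes $e_l$ for $l\in R'$. Put $x_b=g_{\tau_b}(e)$. By \eqref{trace}, $x_b$ is an entry of $\bar w_{s(a,b')}$ if and only if $b'=b$.

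Apply the Claim with the positions $\tau_b^{-1}(\Pi)$, and conjugate by $g_{\tau_b}$. We find that every $(\Omega\times\{b\})$-set $W$ carries an injection $F_b$ with these properties:
\begin{itemize}
\item $F_b$ fixes $W\setminus\{x_b\}$ pointwise;
\item for $a\in\Omega$, we have $F_b(\bar w_{s(a,b)})\not\sim\bar w$ if and only if $(a,b)\in\Sigma$;
\item $F_b$ is good on $W\setminus\{e_l\}$ for each $l\in R'$;
\item $y_b=F_b(x_b)$ satisfies $\tr(y_b)\cap\Pi\subseteq(I_{j+1}\times\{b\})\cup(K\times\{0\})$.
\end{itemize}
For $b'\in\Omega_{j+1}\setminus\{b\}$ and $a\in\Omega$, the last property gives $J_{s(a,b')}(y_b)\subseteq K\in\cZ$. So $y_b$ is $(\Omega\times\{b'\})$-admissible.

We can therefore go through the elements $b$ of $\Omega_{j+1}$ in turn. We start with $W=V$, apply $F_b$ to the current set $W$, and replace $W$ by its image. At each stage $W$ is an $(\Omega\times\{b\})$-set for every $b$ not yet treated.

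Let $F$ be the composite. It sends each $x_b$ to $y_b$ and fixes the rest of $V$. Thus $F(\bar w_{s(a,b)})=F_b(\bar w_{s(a,b)})$, which gives (1). For $l\in R'$, each $F_b$ fixes $e_l$ and is good on the rest of its domain, which gives (2). This proves $(S_{j+1})$.

\medskip\noindent\textbf{Step 5: counting.}
Apply $(S_{j^*})$ to $\Omega=[N]^{j^*}$, with $V$ the set of entries of the tuples $\bar w_{s(a)}$, $a\in\Omega$. For an entry $v$ of $\bar w$, the point $h_{s(a)}(v)$ depends on at most $r$ coordinates of $a$. So $|V|\leq|\bar w|N^r$. Let $\bar v$ enumerate $V$. By (1), the $\sim$-class of $F(\bar v)$ determines $\Sigma$. Hence tuples of length $|V|$ have at least $2^{N^{rk+1}}$ different types. By \eqref{count} they have only $2^{O(N^{rk})}$, since $\bar w$ does not depend on $N$. This is a contradiction for large $N$.
\end{proof}

\subsection{Proof of Main Result}

\begin{proof}[Proof of Theorem~\ref{bounded}]
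Take $t$ from Proposition~\ref{corner}, and $\ell$ from Lemma~\ref{lines} for this $t$. Let $f$ and $C$ be given by Lemma~\ref{minimal}. It suffices to show that $|C|\leq\ell$.

We may take $\U$ to be a reduct of an elementary extension of $(M,f)$. Then $f$ extends to an injection of $\X$. The implication in Lemma~\ref{minimal} remains true there, since it is first-order for each length of $\bar x$. If $|C|>\ell$, take the lines $L_1,\ldots,L_t$ from Lemma~\ref{lines}. For each $i$, the function $f$ is $G_1$-good on the set of points that do not cut $L_i$. By Proposition~\ref{corner}, $f$ is $G_1$-good, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{bounded}, a closed group $G$ with $H\leq G\leq\Sym(M^m)$ is determined by the set of behaviours of the $G$-good functions that are canonical over at most $\ell$ constants. So the number of these groups is finite, and it is bounded in terms of $M_0$, $m$ and the language of $M$.

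Let $N$ have an $m$-dimensional interpretation in $M$ without parameters, with domain $D\subseteq M^m$. Composing the projection with the quotient map gives an $H$-equivariant surjection $D\times M\to N$ whose fibres are all countably infinite. For a closed $G$ with $\Aut(N)\leq G\leq\Sym(N)$, let $\hat G$ consist of the permutations of $M^{m+1}$ that preserve $D\times M$ and permute the fibres according to an element of $G$. Then $\hat G$ is closed, contains $H$, and induces exactly $G$ on $N$. So $G\mapsto\hat G$ is injective, and the number of reducts of $N$ is bounded as required.

Finally, let $P\subset M$ be a finite set of parameters. Let $M'$ be the structure on $M\setminus P$ whose relations are those of $M$, together with all relations of positive arity obtained from them by substituting elements of $P$ for some of the arguments. Define $M_0'$ from $M_0$ in the same way. These structures are finitely homogeneous, with automorphism groups $\Aut(M/P)$ and $\Aut(M_0/P)$, so they are Ramsey. Adding $P$ to the sets that occur in Definitions~\ref{base} and~\ref{free} shows that $M_0'$ is a base structure and that $M'$ is a free expansion of it. Moreover, $M$ with the elements of $P$ named is interpretable in $M'$ without parameters: represent the elements of $P$ by distinct equality patterns of $n$-tuples, for large $n$, and let every other $n$-tuple represent its first entry. The previous paragraph now applies to $M'$.
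\end{proof}

\section{Orders, Trees and Free Amalgamation Classes}
Lemma~\ref{examples} turns Theorem~\ref{main} into a statement about familiar structures.

\begin{cor}\label{concrete}
Let $M$ be a free superposition of finitely many structures, each of which is
\begin{itemize}
\item a finitely homogeneous structure with free amalgamation,
\item the ordered tree $\mathbb T$, or
\item a distal Ramsey structure without algebraicity that is homogeneous in a finite binary language, such as $(\Q,<)$.
\end{itemize}
Then every structure interpretable in $M$ with parameters has finitely many reducts.
\end{cor}

\begin{proof}
The factors of the first kind have a superposition $F$ with free amalgamation. The other factors are base structures. So $M$ is a reduct of a structure as in Lemma~\ref{examples}(iv), and Theorem~\ref{main} applies.
\end{proof}

All Henson digraphs are reducts of Ramsey free expansions of $(\Q,<)$ in one and the same language. So for each $m$ there is a single bound on the number of reducts of all structures with an $m$-dimensional interpretation, without parameters, in any Henson digraph. For the digraphs themselves such a bound follows from the classification in \cite{ak18}.

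Macpherson and Neumann \cite{mn90} asked whether every proper closed subgroup of $\Sym(\mathbb N)$ lies in a maximal-closed subgroup. For the groups considered here the answer is positive.

\begin{cor}
Let $N$ be an infinite structure interpretable with parameters in a Ramsey free expansion of a base structure.
\begin{enumerate}[(i)]
\item Every reduct of $N$ is interdefinable with a structure in a finite relational language.
\item Every proper closed subgroup of $\Sym(N)$ containing $\Aut(N)$ lies in at least one, and in only finitely many, maximal-closed subgroups of $\Sym(N)$.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), name the $\emptyset$-definable relations of the reduct one at a time. The resulting chain of reducts of $N$ is eventually constant. Part (ii) holds because the lattice of closed supergroups of $\Aut(N)$ is finite.
\end{proof}

We have not settled Thomas's conjecture in general, nor for all Ramsey structures. Freeness is what allows us to detach a constant in Lemma~\ref{minimal}, and we do not know how to do without it for the random partial order or for homogeneous metric spaces. Condition (T) keeps the grid in Step 5 small. It would be interesting to know whether Theorem~\ref{main} remains true without it.

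\begin{thebibliography}{99}
\bibitem{aga16} L. Agarwal, Reducts of the generic digraph, \emph{Ann. Pure Appl. Logic} 167 (2016), 370--391.
\bibitem{ak18} L. Agarwal and M. Kompatscher, $2^{\aleph_0}$ pairwise nonisomorphic maximal-closed subgroups of $\Sym(\mathbb N)$ via the classification of the reducts of the Henson digraphs, \emph{J. Symb. Log.} 83 (2018), 395--415.
\bibitem{bod14} M. Bodirsky, New Ramsey classes from old, \emph{Electron. J. Combin.} 21(2) (2014).
\bibitem{bod15} M. Bodirsky, Ramsey classes: examples and constructions, in \emph{Surveys in Combinatorics 2015}, Cambridge University Press, 2015.
\bibitem{bb21} M. Bodirsky and B. Bodor, Permutation groups with small orbit growth, \emph{J. Group Theory} 24 (2021).
\bibitem{bjp16} M. Bodirsky, P. Jonsson and T. V. Pham, The reducts of the homogeneous binary branching $C$-relation, \emph{J. Symb. Log.} 81 (2016).
\bibitem{bp11} M. Bodirsky and M. Pinsker, Reducts of Ramsey structures, \emph{Contemp. Math.} 558 (2011).
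\bibitem{bp21} M. Bodirsky and M. Pinsker, Canonical functions: a proof via topological dynamics, \emph{Contrib. Discrete Math.} 16 (2021).
\bibitem{bpp15} M. Bodirsky, M. Pinsker and A. Pongr\'acz, The 42 reducts of the random ordered graph, \emph{Proc. Lond. Math. Soc.} 111 (2015).
\bibitem{bpt13} M. Bodirsky, M. Pinsker and T. Tsankov, Decidability of definability, \emph{J. Symb. Log.} 78 (2013).
\bibitem{bod24} B. Bodor, Classification of $\omega$-categorical monadically stable structures, \emph{J. Symb. Log.} 89 (2024).
\bibitem{bod25} B. Bodor, Structures with not too fast unlabelled growth, arXiv:2507.16985.
\bibitem{bl21} S. Braunfeld and M. C. Laskowski, Characterizations of monadic NIP, \emph{Trans. Amer. Math. Soc. Ser. B} 8 (2021).
\bibitem{cam76} P. J. Cameron, Transitivity of permutation groups on unordered sets, \emph{Math. Z.} 148 (1976), 127--139.
\bibitem{cpt19} A. Chernikov, D. Palac\'in and K. Takeuchi, On $n$-dependence, \emph{Notre Dame J. Form. Log.} 60 (2019).
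\bibitem{cs15} A. Chernikov and P. Simon, Externally definable sets and dependent pairs II, \emph{Trans. Amer. Math. Soc.} 367 (2015).
\bibitem{hod97} W. Hodges, \emph{A Shorter Model Theory}, Cambridge University Press, 1997.
\bibitem{jz08} M. Junker and M. Ziegler, The 116 reducts of $(\Q,<,a)$, \emph{J. Symb. Log.} 73 (2008).
\bibitem{kpt05} A. S. Kechris, V. G. Pestov and S. Todorcevic, Fra\"iss\'e limits, Ramsey theory, and topological dynamics of automorphism groups, \emph{Geom. Funct. Anal.} 15 (2005).
\bibitem{lp15} J. Linman and M. Pinsker, Permutations on the random permutation, \emph{Electron. J. Combin.} 22(2) (2015).
\bibitem{mn90} H. D. Macpherson and P. M. Neumann, Subgroups of infinite symmetric groups, \emph{J. London Math. Soc.} 42 (1990).
\bibitem{nr83} J. Ne\v{s}et\v{r}il and V. R\"odl, Ramsey classes of set systems, \emph{J. Combin. Theory Ser. A} 34 (1983).
\bibitem{ppp14} P. P. Pach, M. Pinsker, G. Pluh\'ar, A. Pongr\'acz and Cs. Szab\'o, Reducts of the random partial order, \emph{Adv. Math.} 267 (2014).
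\bibitem{sim22} P. Simon, NIP $\omega$-categorical structures: the rank 1 case, \emph{Proc. Lond. Math. Soc.} 125 (2022).
\bibitem{tho91} S. Thomas, Reducts of the random graph, \emph{J. Symb. Log.} 56 (1991).
\bibitem{tho96} S. Thomas, Reducts of random hypergraphs, \emph{Ann. Pure Appl. Logic} 80 (1996).
\bibitem{ybk26} J. Yang, M. Boja\'nczyk and B. Klin, The finite length property of the Rado graph and friends, \emph{LICS 2026}; arXiv:2605.21681.
\end{thebibliography}

\end{document}
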